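# Calibrated representations of affine Hecke algebras from one braid identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ram's classification and construction of the irreducible calibrated representations of an affine Hecke algebra, for every root system and every $q$ with $q^2\ne\pm1$. Earlier proofs go through the classification of irreducible modules in rank two. We replace that classification by an identity which computes the failure of a braid relation on a weight vector. The identity shows both that Ram's combinatorial condition on a local region is necessary and that his seminormal formulas define a module when it holds.

## 0. Introduction

Young's seminormal form [Yg] labels the irreducible representations of the symmetric group, gives their dimensions, and writes down their matrices. Ram [Ra, Theorems 3.5 and 3.6] did the same for the calibrated modules of an affine Hecke algebra $\tilde H$, those on which the lattice part acts diagonalizably. His theorem has three parts.

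(A) The irreducible calibrated modules with central character $t$ correspond to the skew local regions $(t,J)$. Skewness can be read off from the values of $t$ on the roots.

(B) The module attached to $(t,J)$ has one basis vector $v_w$ for each chamber of the region.

(C) The generators act by
$$X^\lambda v_w=(wt)(X^\lambda)v_w,\qquad T_iv_w=c\,v_w+(q^{-1}+c)\,v_{s_iw},\qquad\text{where } c=\frac{q-q^{-1}}{1-(wt)(X^{-\alpha_i})}.$$

This paper gives a new proof of all three parts, roots of unity included.

The difficulty is to decide when the braid relations can hold at a weight $t$ with $t(X^\beta)=1$ for some root $\beta$. We drop the braid relations from $\tilde H$ and let $B$ be the difference of the two sides of one of them. On a vector $v$ of weight $t$ in any calibrated module of the larger algebra, we find that
$$t(D_\beta)\,Bv=-(q-q^{-1})\;t(\partial_\beta g)\;ev.$$
Here $D_\beta$ and $g$ are explicit products over roots, $\partial_\beta$ is a divided difference, and $e$ is a product of intertwiners. Whether the right side vanishes is decided by counting the roots on which $t$ takes the values $q^{\pm2}$, and this count is Ram's condition. Applied to an $\tilde H$-module, the formula shows that the condition is necessary. Applied to the operators in (C), it proves the braid relations.

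Section 1 proves the underlying identity, Section 2 applies it to weight vectors, and Section 3 deduces the theorem. We assume only the Bernstein basis of $\tilde H$ and standard facts on reflection groups from [Bou]. Principal series modules, the center of $\tilde H$, and tables of modules in rank two are not needed.

The proof is related to earlier work in two ways.

*(1) Calibrated modules.* The argument in [Ra] draws on the preprint [Ra1] and on the graded version by Kriloff and Ram [KR]. Its description of skew regions comes from the classification of all irreducible modules in types $A_2$, $C_2$ and $G_2$ in [Ra2], which Davis [Da] extended to roots of unity. Parkinson's construction for unequal parameters [Pa] checks the braid relations at singular weights one case at a time, and the type C theory of Daugherty and Ram [DR] also rests on a rank two classification.

We take from [Ra], [Ra1] and [KR] the local regions, the formulas in (C), and the use of intertwiners, which goes back to Matsumoto [Ma]. Lemmas 2.5 and 2.7 and Proposition 2.8(a) are versions of results in those papers, and Proposition 1.10(a) refines [Ra1, Proposition 2.7(e)]. All are proved here.

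*(2) Quiver Hecke algebras.* A braid relation corrected by a divided difference is one of the defining relations of the algebras of Khovanov and Lauda [KhL] and Rouquier [Ro]. Kleshchev and Ram [KlR] used it to classify their homogeneous modules. Denomme [De] obtained corrected braid relations for affine Hecke algebras of general type. Proposition 1.10(b) is a relation of this kind, and we claim no novelty for the form of its correction term. What we add is to prove it *before* the braid relations are imposed, so that it computes $B$, and to derive Ram's theorem from it.

## 1. The affine Hecke algebra

**(1.1) Roots and chambers.** Let $R$ be a reduced crystallographic root system in a Euclidean space $\mathfrak h_{\mathbb R}^*$, which it need not span. Fix positive roots $R^+$, with simple roots $\alpha_1,\ldots,\alpha_n$, simple reflections $s_1,\ldots,s_n$, Weyl group $W$ and fundamental chamber $C$.

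Let $L\supseteq R$ be a lattice in $\mathfrak h_{\mathbb R}^*$ which pairs integrally with the coroots and contains elements $\omega_i$ with $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$. In [Ra], $L$ is the weight lattice. Our slightly wider setting lets us replace $R$ by the subsystem $R_{ij}$ generated by $\alpha_i$ and $\alpha_j$ without changing $L$.

The hyperplanes separating $C$ from $w^{-1}C$ are the $H_\alpha=\alpha^\perp$ with $\alpha$ in $R(w)=\{\alpha\in R^+\mid w\alpha\notin R^+\}$. If $w=s_{i_\ell}\cdots s_{i_1}$ is a reduced word, then
$$R(w)=\{\gamma_1,\ldots,\gamma_\ell\},\qquad\text{where}\quad\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.\tag{1.2}$$
We say that the $k$th letter from the right *crosses* $\gamma_k$.

**(1.3) The algebras $\hat H$ and $\tilde H$.** Fix $q\in\mathbb C^*$ with $q^2\neq\pm1$, and put $\kappa=q-q^{-1}$. Let $\mathbb C[X]$ be the group algebra of $L$, with basis $X^\lambda$ and $W$-action $wX^\lambda=X^{w\lambda}$. For $\alpha\in R$ and $p\in\mathbb C[X]$ put
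$$\partial_\alpha p=\frac{p-s_\alpha p}{1-X^{-\alpha}}\in\mathbb C[X].$$
Let $\hat H$ be the algebra generated by $\mathbb C[X]$ and $T_1,\ldots,T_n$ with the relations
$$T_i^2=\kappa T_i+1,\qquad pT_i=T_i(s_ip)+\kappa\,\partial_{\alpha_i}p\quad(p\in\mathbb C[X]).\tag{1.4}$$
For $i\ne j$, let $m_{ij}\in\{2,3,4,6\}$ be the order of $s_is_j$, and put
$$B_{ij}=\underbrace{\cdots T_iT_jT_i}_{m_{ij}\text{ factors}}-\underbrace{\cdots T_jT_iT_j}_{m_{ij}\text{ factors}}.$$

The *affine Hecke algebra* $\tilde H$ is the quotient of $\hat H$ by the relations $B_{ij}=0$. It has the basis $\{T_wX^\lambda\mid w\in W,\ \lambda\in L\}$, where $T_w$ is the product of the $T_i$ along a reduced word for $w$ [Lu, §3]. The subalgebra $\tilde H_{ij}$ generated by $T_i$, $T_j$ and $\mathbb C[X]$ is the affine Hecke algebra of $(R_{ij},L)$.

**(1.5) Intertwiners.** In $\hat H$ put
$$\phi_i=T_i(1-X^{-\alpha_i})-\kappa\qquad\text{and}\qquad f_\alpha=f_{-\alpha}=q^2+q^{-2}-X^\alpha-X^{-\alpha}.$$
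Then
$$p\,\phi_i=\phi_i\,(s_ip)\qquad\text{and}\qquad\phi_i^2=f_{\alpha_i}.\tag{1.6}$$
The first equation follows on multiplying the second relation in (1.4) on the right by $1-X^{-\alpha_i}$. For the other, write $\alpha=\alpha_i$. The quadratic relation gives $T_i\phi_i=1-X^{-\alpha}-\kappa T_iX^{-\alpha}$, and so
$$\phi_i^2=T_i\phi_i(1-X^\alpha)-\kappa\phi_i=(1-X^{-\alpha})(1-X^\alpha)+\kappa^2=f_\alpha.$$

For a reduced word as in (1.2), it follows that
$$X^{\alpha_{i_k}}\,\phi_{i_{k-1}}\cdots\phi_{i_1}=\phi_{i_{k-1}}\cdots\phi_{i_1}\,X^{\gamma_k},\qquad
\phi_{i_k}\cdot\phi_{i_k}\cdots\phi_{i_1}=\phi_{i_{k-1}}\cdots\phi_{i_1}\,f_{\gamma_k}.\tag{1.7}$$
Thus undoing the crossing of a root $\gamma$ produces a factor $f_\gamma$. In particular, if $b=\phi_{i_\ell}\cdots\phi_{i_1}$ and $b^*$ denotes the same product in reverse order, then $b^*b=f_{\gamma_1}\cdots f_{\gamma_\ell}$.

**(1.8) The braid identity.** Fix $i\neq j$ and write $m=m_{ij}$ and $B=B_{ij}$. Put
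$$\Phi=\underbrace{\cdots\phi_i\phi_j\phi_i}_{m\text{ factors}}\qquad\text{and}\qquad\Phi'=\underbrace{\cdots\phi_j\phi_i\phi_j}_{m\text{ factors}}.$$
List the positive roots of $R_{ij}$ in angular order as $\gamma_1=\alpha_i,\gamma_2,\ldots,\gamma_m=\alpha_j$. Then $\Phi$ crosses them in this order, and $\Phi'$ crosses them in the opposite order.

Let $\beta$ be one of these roots. After interchanging $i$ and $j$ if necessary, $\beta=\gamma_{r+1}$ with $2r+1\le m$. Divide the other roots into three blocks, which may be empty:
$$\underbrace{\gamma_1,\ldots,\gamma_r}_{A},\quad\beta,\quad\underbrace{\gamma_{r+2},\ldots,\gamma_{2r+1}}_{A'},\quad\underbrace{\gamma_{2r+2},\ldots,\gamma_m}_{A''}.\tag{1.9}$$
Consecutive roots make an angle $\pi/m$. Hence $A'=-s_\beta A$, and each root of $A$ makes an acute angle with $\beta$.

Factor
$$\Phi=a\,\phi_h\,b\qquad\text{and}\qquad\Phi'=a'\,\phi_{h'}\,b',$$
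where $\phi_h$ and $\phi_{h'}$ are the letters which cross $\beta$. Let $e$ be the product of the rightmost $m-2r-1$ letters of $\Phi'$. So $b$ crosses $A$, $e$ crosses $A''$, and $b'$ crosses $A''$ and then $A'$. Finally, put
$$g=\prod_{\gamma\in A}f_\gamma,\qquad D=\prod_{k=1}^m(1-X^{-\gamma_k}),\qquad D_\beta=\frac{D}{1-X^{-\beta}}.$$

**Proposition 1.10.** *The following identities hold in $\hat H$.*

*(a)* $\;BD=\Phi-\Phi'$.

*(b)* $\;BD_\beta=aT_hb-a'T_{h'}b'-\kappa\,e\,\partial_\beta g$.

*Proof.* Let $w_0$ be the longest element of $\langle s_i,s_j\rangle$. Every other element $y$ of this group has a unique reduced word, so $T_y$ makes sense in $\hat H$. Let
$$N=\sum_{y\ne w_0}T_y\,\mathbb C[X]\subseteq\hat H.$$
By (1.4), $N$ contains every product of fewer than $m$ letters $T_i,T_j$ with elements of $\mathbb C[X]$ inserted anywhere. By the basis theorem for $\tilde H$, the right $\mathbb C[X]$-module $N$ is free on the $T_y$, and it maps injectively to $\tilde H$.

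(a) Expand $\Phi$ and $\Phi'$, and move the elements of $\mathbb C[X]$ to the right. Modulo $N$ we get $(\cdots T_jT_i)D$ and $(\cdots T_iT_j)D$. So $E=\Phi-\Phi'-BD$ lies in $N$, say $E=\sum T_yp_y$.

In $\tilde H$ we have $E=\Phi-\Phi'$, and therefore $X^\lambda E=EX^{w_0\lambda}$ by (1.6). Suppose that $E\ne0$, and take $y$ of maximal length with $p_y\neq0$. Comparing coefficients of $T_y$ gives $X^{y^{-1}\lambda}p_y=X^{w_0\lambda}p_y$ for all $\lambda$. This forces $y=w_0$, a contradiction.

(b) Since the letters alternate, $a=e\,b^*$ and $b'=(a')^*e$. By (1.7),
$$ab=e\,g\qquad\text{and}\qquad a'b'=e\prod_{\gamma\in A'}f_\gamma=e\,(s_\beta g).$$
Substitute the definitions of $\phi_h$ and $\phi_{h'}$, and use (1.7) again:
$$\Phi=aT_hb\,(1-X^{-\beta})-\kappa\,e\,g,\qquad\Phi'=a'T_{h'}b'\,(1-X^{-\beta})-\kappa\,e\,(s_\beta g).$$
By (a), the difference $E'$ of the two sides of (b) satisfies $E'(1-X^{-\beta})=0$. Expanding as before, $aT_hb-a'T_{h'}b'\equiv BD_\beta$ modulo $N$, and so $E'\in N$. Since $N$ is free over the domain $\mathbb C[X]$, we get $E'=0$. ∎

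*Example.* In type $A_2$, with $\beta=\alpha_1+\alpha_2$, identity (b) reads
$$(T_1T_2T_1-T_2T_1T_2)(1-X^{-\alpha_1})(1-X^{-\alpha_2})=\phi_1T_2\phi_1-\phi_2T_1\phi_2-\kappa\,\frac{f_{\alpha_1}-f_{\alpha_2}}{1-X^{-\beta}}.$$

## 2. $\tilde H$-modules

**(2.1) Weights.** A *weight* is an algebra homomorphism $t\colon\mathbb C[X]\to\mathbb C$. The group $W$ acts on weights by $(wt)(p)=t(w^{-1}p)$. Put
$$Z(t)=\{\alpha\in R^+\mid t(X^\alpha)=1\}\qquad\text{and}\qquad P(t)=\{\alpha\in R^+\mid t(X^\alpha)=q^{\pm2}\}.$$
A positive root $\alpha$ lies in $P(t)$ exactly when $t(f_\alpha)=0$.

If $\beta\in Z(t)$, then $s_\beta t=t$, and summing a geometric series gives
$$t(\partial_\beta X^\lambda)=\langle\lambda,\beta^\vee\rangle\,t(X^\lambda),\qquad\text{whence}\qquad t(\partial_\beta(pp'))=t(\partial_\beta p)\,t(p')+t(p)\,t(\partial_\beta p').\tag{2.2}$$

**Lemma 2.3** (Steinberg [Sb]). *The map $w\mapsto wt$ is a bijection from $\{w\in W\mid R(w)\cap Z(t)=\emptyset\}$ onto the orbit $Wt$.*

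*Proof.* The group generated by the $s_\alpha$, $\alpha\in Z(t)$, fixes $t$. It acts simply transitively on the chambers cut out by the $H_\alpha$, $\alpha\in Z(t)$. So it suffices to show that this group is the whole stabilizer of $t$.

Write $t(X^\lambda)=\exp(2\pi\sqrt{-1}\,\langle\lambda,x\rangle+\langle\lambda,y\rangle)$ with $x,y\in\mathfrak h_{\mathbb R}^*$, and suppose that $wt=t$. Then $wy=y$. Also $x-wx$ is a real combination of coroots which pairs integrally with each $\omega_i$, so it lies in the coroot lattice. Thus $z\mapsto wz+x-wx$ is an element of the affine Weyl group fixing $x$ and $x+y$. It is therefore a product of affine reflections fixing both points [Bou, Ch. V §3.3]. Their linear parts are reflections $s_\alpha$ with $\langle\alpha,x\rangle\in\mathbb Z$ and $\langle\alpha,y\rangle=0$, that is, with $t(X^\alpha)=1$. ∎

**(2.4) Local regions.** For $J\subseteq P(t)$ put
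$$\mathcal F^{(t,J)}=\{w\in W\mid R(w)\cap Z(t)=\emptyset,\ \ R(w)\cap P(t)=J\}.$$
The pair $(t,J)$ is a *local region* if this set is nonempty. The chambers of the region are the $w^{-1}C$ with $w\in\mathcal F^{(t,J)}$.

**Lemma 2.5.** *Let $w\in\mathcal F^{(t,J)}$. Then $s_iw\in\mathcal F^{(t,J)}$ if and only if $(wt)(X^{\alpha_i})\notin\{1,q^2,q^{-2}\}$. Any two elements of $\mathcal F^{(t,J)}$ are joined by a sequence of steps $w\to s_iw$ inside $\mathcal F^{(t,J)}$.*

*Proof.* Membership in $\mathcal F^{(t,J)}$ prescribes on which side of $H_\alpha$ the chamber $w^{-1}C$ lies, for each $\alpha\in Z(t)\cup P(t)$. The chambers $w^{-1}C$ and $(s_iw)^{-1}C$ are separated only by $H_{w^{-1}\alpha_i}$, and $(wt)(X^{\alpha_i})=t(X^{w^{-1}\alpha_i})$. This proves the first claim. The second holds because a minimal gallery crosses only those hyperplanes which separate its ends. ∎

**(2.6) Calibrated modules.** For an $\hat H$-module $M$, put
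$$M_t=\{v\in M\mid pv=t(p)v\text{ for all }p\in\mathbb C[X]\},$$
and call $t$ a *weight of $M$* if $M_t\ne0$. The module $M$ is *calibrated* if it is finite dimensional and $M=\bigoplus_tM_t$. By (1.6), $\phi_iM_t\subseteq M_{s_it}$.

**Lemma 2.7.** *Let $M$ be a calibrated $\hat H$-module.*

*(a) If $t(X^{\alpha_i})=1$, then $M_t=0$.*

*(b) In the notation of (1.2), if $\gamma_k\in Z(t)$, then $\phi_{i_{k-1}}\cdots\phi_{i_1}M_t=0$.*

*Proof.* (a) Let $v\in M_t$. Since $s_it=t$, equations (1.4) and (2.2) give
$$\big(X^{\omega_i}-t(X^{\omega_i})\big)T_iv=\kappa\,t(X^{\omega_i})\,v.$$
So $v$ lies in both the image and the kernel of a diagonalizable operator, and $v=0$.

(b) This space lies in $M_u$ for $u=s_{i_{k-1}}\cdots s_{i_1}t$, and $u(X^{\alpha_{i_k}})=t(X^{\gamma_k})=1$. Apply (a). ∎

**Proposition 2.8.** *(a) Let $M$ be a calibrated $\tilde H$-module and let $v\in M_t$. Then the weights of $\tilde Hv$ lie in $Wt$, and $(\tilde Hv)_t=\mathbb Cv$.*

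*(b) Two irreducible calibrated $\tilde H$-modules with a weight in common are isomorphic.*

*Proof.* (a) By Proposition 1.10(a), the $\phi_i$ satisfy the braid relations in $\tilde H$. So their product $\phi_w$ along a reduced word depends only on $w$ [Bou, Ch. IV §1.5]. By (1.6), the span of the vectors $\phi_wv\in M_{wt}$ is stable under $\mathbb C[X]$ and the $\phi_i$. On a nonzero weight space $M_u$ we have
$$T_i=\frac{\phi_i+\kappa}{1-u(X^{-\alpha_i})},$$
and the denominator is nonzero by Lemma 2.7(a). Hence the span is $\tilde Hv$.

If $wt=t$ and $w\ne1$, then $R(w)$ meets $Z(t)$ by Lemma 2.3. So $\phi_wv=0$ by Lemma 2.7(b).

(b) Let $v\in M$ and $v'\in M'$ be nonzero vectors of the same weight, and let $V=\tilde H(v,v')\subseteq M\oplus M'$. By (a), $V$ contains neither $(v,0)$ nor $(0,v')$. Irreducibility gives $V\cap M=V\cap M'=0$. The projections of $V$ to $M$ and $M'$ are then injective and nonzero, so both are isomorphisms. ∎

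By (a), the weights of an irreducible calibrated module lie in one orbit $Wt$. Any element of this orbit is called its *central character*. This agrees with the usual definition, since the center $\mathbb C[X]^W$ separates orbits.

**(2.9) The action of $B$ at a singular weight.** Suppose that $\beta\in Z(t)\cap R_{ij}$, and use the notation of (1.8). Put $\mu=|A\cap P(t)|$ and $\nu=|A''\cap P(t)|$. Since $s_\beta t=t$ and $A'=-s_\beta A$,
$$|P(t)\cap R_{ij}|=2\mu+\nu.\tag{2.10}$$

**Proposition 2.11.** *Let $M$ be a calibrated $\hat H$-module, let $0\ne v\in M_t$, and let $\beta\in Z(t)\cap R_{ij}$. Then $\mu\ge1$ and*
$$t(D_\beta)\,Bv=-\kappa\;t(\partial_\beta g)\;ev.$$
*Moreover, $t(\partial_\beta g)\ne0$ if and only if $\mu=1$.*

*Proof.* Lemma 2.7(b) gives $bv=b'v=0$, so the formula follows from Proposition 1.10(b). Also $t(g)v=b^*bv=0$, so $\mu\geq1$.

By (2.2),
$$t(\partial_\beta g)=\sum_{\gamma\in A}t(\partial_\beta f_\gamma)\prod_{\delta\in A,\ \delta\ne\gamma}t(f_\delta),\qquad
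t(\partial_\beta f_\gamma)=-\langle\gamma,\beta^\vee\rangle\big(t(X^\gamma)-t(X^{-\gamma})\big).$$
If $\mu\ge2$, every term of the sum vanishes. If $\mu=1$, only the term with $\gamma\in P(t)$ remains. This term is nonzero because $\langle\gamma,\beta^\vee\rangle>0$ and $q^2\ne q^{-2}$. ∎

## 3. Classification of calibrated representations

Following [Ra], call a weight $u$ *calibratable* if, for all $i$ and $j$, it is a weight of some calibrated $\tilde H_{ij}$-module. (We allow $i=j$, which matters only in rank one.) A local region $(t,J)$ is *skew* if $wt$ is calibratable for every $w\in\mathcal F^{(t,J)}$. Ram's combinatorial conditions on a weight $u$ are:

(S1) $u(X^{\alpha_i})\ne1$ for all $i$.

(S2) For all $i\ne j$, if $Z(u)\cap R_{ij}\ne\emptyset$, then $|P(u)\cap R_{ij}|>2$.

**Lemma 3.1.** *A calibratable weight satisfies* (S1) *and* (S2).

*Proof.* We may take $R=R_{ij}$. Let $v\ne0$ be a vector of weight $u$ in a calibrated $\tilde H$-module. Condition (S1) is Lemma 2.7(a).

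Suppose that $\beta\in Z(u)$ and $|P(u)|\le2$. Then $\mu=1$ and $\nu=0$, by (2.10) and Proposition 2.11. So $u(\partial_\beta g)\ne0$. Also $ev\ne0$, because $e^*ev=\prod_{\gamma\in A''}u(f_\gamma)\,v\neq0$. Proposition 2.11 now gives $Bv\ne0$, which is impossible in an $\tilde H$-module. ∎

**Lemma 3.2.** *If $u$ satisfies* (S1) *and* (S2), *then $|Z(u)\cap R_{ij}|\le1$ for all $i\ne j$.*

*Proof.* Extend the numbering in (1.8) to all $k\in\mathbb Z$ by $\gamma_{k+m}=-\gamma_k$, and suppose that $K=\{k\mid u(X^{\gamma_k})=1\}$ is nonempty. Since $s_{\gamma_k}\gamma_l=-\gamma_{2k-l}$, the set $K$ is closed under $(k,l)\mapsto2k-l$. So it is an arithmetic progression whose difference $d$ divides $m$. By (S1) it contains neither $0$ nor $1$, and hence $d\ge3$.

If $d=m$, we are done. Otherwise $m=6$ and $d=3$, so $Z(u)\cap R_{ij}$ consists of two orthogonal roots. The product of their reflections fixes $u$ and acts as $-1$ on $R_{ij}$. Then $u(X^\gamma)=\pm1$ for all $\gamma\in R_{ij}$, contrary to (S2). ∎

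**Theorem 3.3.** *A local region $(t,J)$ is skew if and only if $wt$ satisfies* (S1) *and* (S2) *for every $w\in\mathcal F^{(t,J)}$. In that case, the vector space $\tilde H^{(t,J)}$ with basis $\{v_w\mid w\in\mathcal F^{(t,J)}\}$ is an irreducible calibrated $\tilde H$-module under*
$$X^\lambda v_w=(wt)(X^\lambda)\,v_w,\qquad T_iv_w=c_i(w)\,v_w+\big(q^{-1}+c_i(w)\big)v_{s_iw},$$
*where*
$$c_i(w)=\frac{q-q^{-1}}{1-(wt)(X^{-\alpha_i})}$$
*and $v_{s_iw}=0$ if $s_iw\notin\mathcal F^{(t,J)}$.*

*Proof.* The conditions are necessary by Lemma 3.1. Assume that they hold. By (S1), the numbers $c_i(w)$ are defined. Write $\mathcal F=\mathcal F^{(t,J)}$, fix $w\in\mathcal F$, and put $u=wt$.

*The relations of $\hat H$.* Let $c=c_i(w)$. Since $(s_iu)(p)=u(s_ip)$,
$$\big(pT_i-T_i(s_ip)\big)v_w=c\,\big(u(p)-u(s_ip)\big)v_w=\kappa\,(\partial_{\alpha_i}p)\,v_w.$$
If $s_iw\notin\mathcal F$, then $u(X^{\alpha_i})=q^{\pm2}$ by Lemma 2.5, so $T_i$ acts on $v_w$ by $q$ or $-q^{-1}$. If $s_iw\in\mathcal F$, put $c'=c_i(s_iw)$. On the span of $v_w$ and $v_{s_iw}$, the operator $T_i$ has trace $c+c'=\kappa$ and determinant $cc'-(q^{-1}+c)(q^{-1}+c')=-1$. In both cases $T_i^2=\kappa T_i+1$. So $\tilde H^{(t,J)}$ is a calibrated $\hat H$-module.

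*The intertwiners.* The definitions give $\phi_iv_w=(q-q^{-1}u(X^{-\alpha_i}))\,v_{s_iw}$. Hence, by (1.2) and Lemma 2.5, for a reduced word $y=s_{i_\ell}\cdots s_{i_1}$,
$$\phi_{i_\ell}\cdots\phi_{i_1}v_w=\begin{cases}\displaystyle\prod_{\gamma\in R(y)}\big(q-q^{-1}u(X^{-\gamma})\big)\,v_{yw},&\text{if }R(y)\cap(Z(u)\cup P(u))=\emptyset,\\[2mm]0,&\text{otherwise.}\end{cases}\tag{3.4}$$

*The braid relations.* Fix $i\ne j$. Suppose first that $Z(u)\cap R_{ij}=\emptyset$, so that $u(D)\ne0$. The right side of (3.4) depends only on $y$, so $\Phi v_w=\Phi'v_w$. Proposition 1.10(a) gives $Bv_w=0$.

Otherwise $Z(u)\cap R_{ij}=\{\beta\}$ by Lemma 3.2, and so $u(D_\beta)\ne0$. By (S2) and (2.10), either $\nu\ge1$ or $\mu\ge2$. In the first case $ev_w=0$ by (3.4). In the second case $u(\partial_\beta g)=0$. Either way, Proposition 2.11 gives $Bv_w=0$.

Thus $\tilde H^{(t,J)}$ is a calibrated $\tilde H$-module. Restricting it to the subalgebras $\tilde H_{ij}$ shows that $(t,J)$ is skew.

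*Irreducibility.* The weights $wt$, $w\in\mathcal F$, are distinct by Lemma 2.3, so a nonzero submodule contains some $v_w$. If $s_iw\in\mathcal F$, then $\phi_iv_w$ is a nonzero multiple of $v_{s_iw}$. By Lemma 2.5, the submodule contains every basis vector. ∎

It remains to see that this construction gives all irreducible calibrated modules.

**Theorem 3.5.** *Let $M$ be an irreducible calibrated $\tilde H$-module with central character $t$. Choose $w\in W$ with $M_{wt}\ne0$ and $R(w)\cap Z(t)=\emptyset$, and put $J=R(w)\cap P(t)$. Then $(t,J)$ is a skew local region and $M\cong\tilde H^{(t,J)}$.*

*For each $t$, the map $J\mapsto\tilde H^{(t,J)}$ is a bijection from the subsets $J\subseteq P(t)$ with $(t,J)$ a skew local region onto the isomorphism classes of irreducible calibrated modules with central character $t$.*

*Proof.* Such a $w$ exists by Lemma 2.3, and it lies in $\mathcal F^{(t,J)}$. If $y$ and $s_iy$ both lie in $\mathcal F^{(t,J)}$, then $\phi_i^2$ acts on $M_{yt}$ by the nonzero scalar $(yt)(f_{\alpha_i})$. So $\phi_i\colon M_{yt}\to M_{s_iyt}$ is injective. By Lemma 2.5, every $yt$ with $y\in\mathcal F^{(t,J)}$ is a weight of $M$, and is therefore calibratable. Hence $(t,J)$ is skew.

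The modules $M$ and $\tilde H^{(t,J)}$ share the weight $wt$, so they are isomorphic by Proposition 2.8(b). Finally, different subsets $J$ give disjoint sets of weights, by Lemma 2.3. ∎

**Remark.** In [Ra, §3], conditions (S1) and (S2) are also said to characterize *individual* calibratable weights. This is true with one exception, which does not affect the theorems above.

Take $R=R_{ij}$, and let $u$ satisfy (S1) and (S2). Condition (S2) holds on the whole orbit $Wu$. If $Z(u)=\emptyset$, then so does (S1), and Theorem 3.3 applies to the region $(u,\emptyset)$. Now let $Z(u)=\{\beta\}$. If $\mu\ge1$, a gallery leaving $C$ in either direction meets some $H_\gamma$ with $\gamma\in P(u)$ before it meets $H_\beta$. So (S1) holds throughout $(u,\emptyset)$, and Theorem 3.3 applies again.

If $\mu=0$, then $u$ is not calibratable, by Proposition 2.11. In this case $\nu\ge3$ and $r\geq1$, so $m=6$, $r=1$ and $P(u)=\{\gamma_4,\gamma_5,\gamma_6\}$. The root $\alpha_i$ is short, since otherwise $\beta=\gamma_1+\gamma_6$ and $\gamma_1\in P(u)$. With $x=u(X^{\alpha_i})$, the values of $u$ on $X^{\gamma_1},\ldots,X^{\gamma_6}$ are
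$$x,\quad 1,\quad x^{-1},\quad x^{-3},\quad x^{-2},\quad x^{-3}.$$
So this case occurs exactly when $x$ is a primitive fifth root of unity and $q^2=x^{\pm2}$. The only exception is thus in type $G_2$ with $q^2$ of order $5$. The local region of such a weight also contains $s_iu$, which violates (S1), so the criterion of Theorem 3.3 correctly rejects it.
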